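\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}

\title{Skyscraper sheaves and exceptional collections at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Polishchuk's theorem on the classes of exceptional objects in a
cyclotomic specialization of torus-equivariant $K$-theory. The specialized Euler form is Hermitian
because, over $\C$, the skyscraper sheaves at the fixed points span and have a real diagonal Gram
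matrix. This replaces the appeals to the Lefschetz formula and to Serre duality in the original
proof. A one-line argument with characters replaces the appeal to the localization theorem.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is a rigidity property of the $K$-theory classes of exceptional objects,
discovered by Polishchuk \cite{P}. Let $X$ be a smooth complex projective variety, and put
$D(X)=D^b(\Coh X)$. One calls $E\in D(X)$ {\it exceptional} when $R\Hom(E,E)=\C$. A sequence
$(E_1,\ldots,E_n)$ of such objects with $R\Hom(E_j,E_i)=0$ whenever $j>i$ is an {\it exceptional
collection}. It is {\it full} when its members generate $D(X)$ as a triangulated category.

Suppose that a torus $T$ acts on $X$. The group $K_0^T(X)$ then carries the Euler form
$$\chi^T(V,W)=\sum_k(-1)^k[\Hom^k(V,W)],$$
which takes values in the representation ring $R=R(T)$ and is usually far from symmetric.
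Polishchuk found that its value at a suitable element $t_0\in T$ of finite order is a Hermitian
form, and that a full exceptional collection accounts for all the unit vectors of this form. He
deduced congruences for exceptional objects. For instance, on $\PP^{p^k-1}$ with $p$ prime, their
ranks are $\pm1$ modulo $p$. Eliseev \cite{Eli} has recently used such congruences to show that
certain semiorthogonal bases of $K_0(\PP^4)$ and $K_0(\PP^6)$ contain no class of an exceptional
object. Specialization at roots of unity also appears in the work of Cotti and Varchenko \cite{CV}
on the quantum differential equation of a projective space.

The only earlier proof of the theorem that we know is the one in \cite{P}. It works with the
restrictions of vector bundles to the fixed points. The Hermitian property is obtained from the
Lefschetz formula \cite[4.9]{N} and Serre duality. The last part of the theorem is obtained from
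the injectivity of the restriction map, which rests on the localization theorem
\cite[Theorem 3.2]{N}.

Our observation is that the form is easier to examine on the skyscraper sheaves at the fixed
points, where it is given by a local computation. It then suffices to know that these sheaves span
over $\C$, and this is seen by multiplying a sheaf by two homogeneous coordinates.

We will prove the following statement, which is \cite[Theorem 1.1]{P}.

\begin{thm}[Polishchuk]\label{main-thm}
Let an algebraic torus $T$ act on a smooth complex projective variety $X$ with finite fixed set
$X^T$. Let $t_0\in T$ have finite order $N$, and suppose that
\begin{equation*}
\det(1-t_0,T_pX)\neq0\quad\text{and}\quad\det(t_0,T_pX)=(-1)^{\dim X}
\quad\text{for all }p\in X^T.\tag{$\star$}
\end{equation*}
Put $K_{t_0}=K_0^T(X)\otimes_R\Z[\zeta_N]$, where $R\to\Z[\zeta_N]$ is the trace of $t_0$. Write
$v(V)\in K_{t_0}$ for the class of a $T$-equivariant object $V$.

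\smallskip\noindent
(i) The form $\chi^T$ induces a $\Z[\zeta_N]$-valued Hermitian form $H$ on $K_{t_0}$.

\smallskip\noindent
(ii) For an exceptional object $E$ with a $T$-equivariant structure, $H(v(E),v(E))=1$. For an
exceptional pair $(E_1,E_2)$ of such objects, $v(E_1)$ and $v(E_2)$ are orthogonal.

\smallskip\noindent
(iii) Let $(E_1,\ldots,E_n)$ be a full exceptional collection in $D(X)$ whose members carry
$T$-equivariant structures. Then the vectors $v_i=v(E_i)$ form an orthonormal basis of $K_{t_0}$
over $\Z[\zeta_N]$. Every $u\in K_{t_0}$ with $H(u,u)=1$ equals $\pm\zeta v_i$ for some $i$ and
some $\zeta$ with $\zeta^N=1$.

\smallskip\noindent
(iv) In the setting of (iii), let the action extend to an algebraic group $G\supset T$ in which
$t_0$ is conjugate to $t_0^{-1}$. If $E_1,\ldots,E_n$ and an exceptional object $E$ carry
$G$-equivariant structures, then $v(E)=\pm v_i$ for some $i$.
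\end{thm}

\begin{rems}
1. In (iv), as in the proof in \cite{P}, the classes are formed using the $T$-equivariant
structures restricted from $G$. The statement in \cite{P} also requires $T$ to be normal in $G$.
We will not need this.

\noindent
2. We claim novelty only for the route to (i) and (iv). The spanning property
(Lemma \ref{span-lem}) is known: it is the surjectivity half of localization, for isolated fixed
points. See Quart \cite{Q} and Thomason \cite{Th}, and Segal \cite{S} for the topological
prototype. Induction on supports is the standard approach to such results, and we give the whole
argument in the case we need. The trace argument for (iv) is close to one that Polishchuk uses for
another purpose in \cite[Proposition 3.3]{P}.

\noindent
3. For (ii) and (iii) we keep the ideas of \cite[Lemma 2.1, Proposition 2.6]{P}, namely mutations
(see \cite{Bon}, and \cite{Ela} for the equivariant case) and Kronecker's theorem \cite{Kr}. These
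steps are also proved in full below.
\end{rems}

\noindent
{\it Notations and conventions}.
We put $\zeta_N=e^{2\pi i/N}$ and $D(X/G)=D^b(\Coh^GX)$. A $G$-equivariant structure on an object
of $D(X)$ is a lift of it to $D(X/G)$. The spaces $\Hom^k(V,W)=\Hom(V,W[k])$ are always computed
in $D(X)$. For $V,W\in D(X/G)$ they are finite-dimensional representations of $G$. We fix a
$T$-equivariant very ample line bundle $\OO(1)$ on $X$. One exists by the standing convention of
\cite{P}, or because some power of every line bundle on $X$ is $T$-linearizable
\cite[Corollary 1.6]{GIT}. For $p\in X^T$, the skyscraper sheaf $\OO_p$ is given its equivariant
structure as a quotient of $\OO_X$.

\section{Skyscraper sheaves in equivariant $K$-theory and the proof of Theorem \ref{main-thm}}

We keep the hypotheses of the theorem. In a finite-dimensional representation $U$ of $T$ the
eigenvalues of $t_0$ are roots of unity, so
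\begin{equation}\label{conj-eq}
\Tr(t_0,U^*)=\Tr(t_0^{-1},U)=\ov{\Tr(t_0,U)}.
\end{equation}
Since $\chi^T(U\otimes V,U'\otimes W)=[U^*][U']\chi^T(V,W)$, the rule
$$H(a\,v(V),b\,v(W))=\ov{a}\,b\,\Tr(t_0,\chi^T(V,W))$$
defines a sesquilinear form on $K_{t_0}$ with values in $\Z[\zeta_N]$. The same rule defines a
sesquilinear form on the vector space $K_\C=K_{t_0}\otimes_{\Z[\zeta_N]}\C$, where we use the same
letters $H$ and $v$. The natural map $K_{t_0}\to K_\C$ preserves the values of $H$, so it is
enough to prove (i) for $K_\C$.

\begin{lem}\label{span-lem}
The vectors $e_p=v(\OO_p)$, $p\in X^T$, span $K_\C$.
\end{lem}

\begin{proof}
First we check that every point fixed by $t_0$ lies in $X^T$. Let $Y$ be an irreducible component
of the fixed set of $t_0$. Being commutative and connected, $T$ preserves $Y$. A torus acting on a
nonempty projective variety has a fixed point \cite[Theorem 10.4]{Bor}, so $Y$ contains some
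$p\in X^T$. Then $T_pY\subset\ker(1-t_0,T_pX)=0$ by $(\star)$, whence $Y=\{p\}$.

Let $S\subset K_\C$ be the span of the $e_p$. We show that $v(F)\in S$ for every $T$-equivariant
coherent sheaf $F$, by Noetherian induction on the support $Z$ of $F$.

Suppose that $Z\subset X^T$, and let $I$ be the ideal sheaf of the finite set $X^T$. The
filtration of $F$ by the subsheaves $I^kF$ is finite. Its quotients are direct sums of sheaves
$U\otimes\OO_p$, with $U$ a representation of $T$. Hence $v(F)\in S$.

Otherwise some point $q\in Z$ is moved by $t_0$. Take a basis of weight vectors in $H^0(X,\OO(1))$
as homogeneous coordinates on $X$. As $t_0q\ne q$, there are two coordinates $x,y$, both nonzero
at $q$, whose weights $\alpha,\beta$ satisfy $\alpha(t_0)\neq\beta(t_0)$. Multiplication by them
gives equivariant morphisms
$$\alpha\otimes F\xrightarrow{\ x\ }F(1)\xleftarrow{\ y\ }\beta\otimes F.$$
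Both are isomorphisms near $q$, so their kernels and cokernels are supported on proper closed
subsets of $Z$. By the induction hypothesis,
$$\alpha(t_0)\,v(F)\equiv v(F(1))\equiv\beta(t_0)\,v(F)\pmod S.$$
Therefore $v(F)\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
For $p\neq q$ we have $H(e_p,e_q)=0$, because the supports are disjoint. The Koszul resolution of
$\OO_p$, formed from local parameters at $p$ that are weight vectors, gives
$\Hom^k(\OO_p,\OO_p)\simeq\bigwedge^kT_pX$ as representations of $T$. So if
$\lambda_1,\ldots,\lambda_d$ are the eigenvalues of $t_0$ on $T_pX$, then
$$H(e_p,e_p)=\sum_k(-1)^k\Tr\bigl(t_0,{\textstyle\bigwedge^k}T_pX\bigr)=\prod_j(1-\lambda_j).$$
The complex conjugate of this number is
\begin{equation}\label{real-eq}
\prod_j(1-\lambda_j^{-1})=\frac{(-1)^d}{\lambda_1\cdots\lambda_d}\,\prod_j(1-\lambda_j),
\end{equation}
and the fraction equals $1$ by $(\star)$. Thus $H$ has a real diagonal Gram matrix on the spanning
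set $(e_p)$. Hence $H$ is Hermitian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
If $E$ is exceptional, then $\bigoplus_k\Hom^k(E,E)$ is spanned by the identity morphism, which is
$T$-invariant. So $H(v(E),v(E))=1$. For an exceptional pair, $R\Hom(E_2,E_1)=0$ gives
$H(v(E_2),v(E_1))=0$, and then $H(v(E_1),v(E_2))=0$ by (i).
\end{proof}

For the next part we need to know that the vectors $v_i$ generate $K_{t_0}$.

\begin{lem}\label{gen-lem}
In the setting of Theorem \ref{main-thm}(iii), the classes $[E_i]$ generate the $R$-module
$K_0^T(X)$.
\end{lem}

\begin{proof}
Let $F\in D(X/T)$. Put $F_n=F$, and for $i=n,\ldots,1$ let $F_{i-1}\in D(X/T)$ be the cone of the
evaluation morphism
$$R\Hom(E_i,F_i)\otimes E_i\to F_i.$$
Here $R\Hom(E_i,F_i)=R\Gamma(X,E_i^*\otimes F_i)$ is regarded as a complex of representations of
$T$. Thus $[F_i]-[F_{i-1}]\in R\cdot[E_i]$.

We have $R\Hom(E_j,F_{i-1})=0$ for all $j\geq i$, by descending induction on $i$. Indeed, the
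functor $R\Hom(E_j,-)$ turns the evaluation morphism into an isomorphism if $j=i$, and kills both
its source and its target if $j>i$. In particular $R\Hom(E_j,F_0)=0$ for all $j$. The collection
is full, so the complex $F_0$ is acyclic. Hence $[F]=\sum_i([F_i]-[F_{i-1}])$ lies in
$\sum_iR\cdot[E_i]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(iii)]
The $v_i$ are orthonormal by (ii), hence linearly independent. By Lemma \ref{gen-lem} they form a
basis. Let $u=\sum a_iv_i$ satisfy $H(u,u)=1$, that is, $\sum\ov{a_i}a_i=1$. Every automorphism
$\sigma$ of $\Q(\zeta_N)$ commutes with complex conjugation, so
\begin{equation}\label{sum-eq}
\sum_i|\sigma(a_i)|^2=1.
\end{equation}
Thus all the $a_i$ lie in the set
$$B=\{a\in\Z[\zeta_N]:\ |\sigma(a)|\leq1\text{ for all }\sigma\}.$$
This set is finite, since the polynomials $\prod_\sigma(z-\sigma(a))$, $a\in B$, have bounded
integer coefficients. It is also closed under multiplication, so its nonzero elements are roots of
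unity (this is Kronecker's argument). By \eqref{sum-eq}, exactly one $a_i$ is then nonzero. It
remains to recall that the roots of unity in $\Q(\zeta_N)$ are the numbers $\pm\zeta_N^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(iv)]
By (ii) and (iii) we have $v(E)=av_i$ for some $i$ and some root of unity $a$. Then
$$a=H(v_i,v(E))=\sum_k(-1)^k\Tr(t_0,\Hom^k(E_i,E)).$$
Each $\Hom^k(E_i,E)$ is a representation of $G$, so $t_0$ and $t_0^{-1}$ have the same trace on
it. By \eqref{conj-eq} this trace is real. Hence $a$ is real, and $a=\pm1$.
\end{proof}

\begin{rems}
1. Formula \eqref{real-eq} also gives a converse to (i). If the first condition in $(\star)$
holds and $H$ is Hermitian, then each $H(e_p,e_p)$ is real and nonzero, which forces the second
condition.

\noindent
2. The Lefschetz formula at $t_0$, which was an input in \cite{P}, now appears as Parseval's
identity. Put $d_p=H(e_p,e_p)=\det(1-t_0,T_pX)$. Since $d_p\ne0$, the $e_p$ form an orthogonal
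basis of $K_\C$. For an equivariant vector bundle $V$ we have $R\Hom(V,\OO_p)=(V|_p)^*$, so (i)
and \eqref{conj-eq} give $H(e_p,v(V))=\Tr(t_0,V|_p)$. Consequently, for equivariant vector bundles
$V$ and $W$,
$$v(V)=\sum_{p\in X^T}\frac{\Tr(t_0,V|_p)}{d_p}\,e_p,\qquad
H(v(V),v(W))=\sum_{p\in X^T}\frac{\ov{\Tr(t_0,V|_p)}\,\Tr(t_0,W|_p)}{d_p}.$$
\end{rems}

\end{document}
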